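# Non-ruled bicanonical involutions on surfaces with $p_g=q=1$: the complete list of invariants

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Call $(S,i)$ *admissible* if $S$ is a smooth minimal surface of general type with $p_g=q=1$, and $i$ is an involution such that the bicanonical map factors through $S/i$ and $\kappa:=\operatorname{Kod}(S/i)\ge0$. Let $f:S\to A$ be the Albanese fibration and $g$ its fibre genus.

**Previous results.** Rito [R1, Theorem 1] proved the following, which we use.

> **(R)** If $\kappa=2$, then $g=K_S^2=2$. If $\kappa=1$, then $g=2$ and $2\le K_S^2\le4$. If $\kappa=0$, then $S/i$ is birational to a K3 surface.

His case (b), where $S$ has no genus 2 fibration, is the case $g\ge3$. There his theorem restricts neither $g$ nor $K_S^2$.

Examples with $(\kappa,g,K_S^2)=(2,2,2),(1,2,4),(0,3,6)$ are given in [R1], and examples with $\kappa=0$, $g=2$, $K_S^2=3,4,5$ in [Ca]. Polizzi [Po] studied the possibilities when $K_S^2=g=3$. Zhang [Zh] showed that $K_S^2=7$ forces a Kummer quotient, and Rito [R2] constructed such a surface. Hu and Zhang [HZ] showed that the bicanonical degree is at most 2 when $K_S^2=6$, which excludes $(0,2,6)$.

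We determine exactly which invariants occur.

**Theorem A.** *An admissible pair with invariants $(\kappa,g,K_S^2)$ exists if and only if the triple is one of the following sixteen.*

| $\kappa$ | $g$ | $K_S^2$ |
|---|---|---|
| 2 | 2 | 2 |
| 1 | 2 | **2**, **3**, 4 |
| 0 | 2 | **2**, 3, 4, 5 |
| 0 | 3 | **3**, **4**, **5**, 6 |
| 0 | 5 | **4**, **5**, **6**, 7 |

The new restrictions are that $g\in\{3,5\}$ in Rito's case (b), and that $K_S^2=7$ forces $g=5$. To my knowledge, the existence of the nine bold entries is also new.

The entry $(0,2,2)$ corrects [R1, Theorem 1(a)(iii)], which asserts $K_S^2\ge3$. That assertion uses Saint-Donat's degree bound for complete linear systems on a K3 surface, but the relevant system has an assigned base point. Statement (R) does not depend on this step.

Ling and Lü [LL] proved that an Albanese fibration with $\chi(\mathcal O_S)=1$ and $K_S^2\le4$ has genus at most 6. They had no example of genus 5 or 6, and asked for the sharp bound. The entry $(0,5,4)$ and a short further argument answer their question.

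**Theorem B.** *Let $S$ be a minimal surface of general type with $\chi(\mathcal O_S)=1$ and $K_S^2\le4$ whose Albanese image is a curve. Then $g\le5$, and this bound is attained.*

Ling and Lü mention a preprint of Jiang and Lin with upper bounds on $g$ for $K_S^2=4,5$. I have not seen it, and it may overlap with the inequality in Theorem B.

Sections 2–4 prove the restrictions in Theorem A. The main step is a residue argument along an elliptic component of the canonical curve. The use of $f_*\omega_S$ to study these surfaces goes back to Catanese and Ciliberto [CC]. Section 5 constructs the examples, and Section 6 proves Theorem B.

The *odd part* of a divisor is the reduced sum of its components of odd multiplicity. RDP means rational double point.

## 2. The canonical curve

In Sections 2–4, $(S,i)$ is admissible and $S/i$ is birational to a K3 surface $P$.

Let $h:\tilde S\to S$ blow up the $t$ isolated fixed points of $i$, and let $\pi:\tilde S\to\tilde W$ be the quotient. Its branch curve is $B=B'+N_1+\dots+N_t$, where the $N_j$ are the $(-2)$-curves coming from the isolated fixed points. Put $K=K_{\tilde W}$ and $D=2K+B'$. Then $\pi^*D=2h^*K_S$, so $D$ is nef. The standard double cover formulas [R1, §2] give

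$$K(2K+B)=2,\qquad B(2K+B)=-24,\tag{1}$$

$$t=K_S^2+10,\qquad D^2=2K_S^2.\tag{2}$$

Since $q(\tilde W)=0$, the involution acts on $A$ as $-1$ for a suitable origin. Thus $f$ descends to $\tilde W\to\mathbb P^1$, and $\tilde S$ is the normalized base change by $A\to\mathbb P^1$. In particular $B$ is the odd part of a sum of four fibres. Let $W$ be the relatively minimal model of $\tilde W\to\mathbb P^1$.

**Lemma 1.** *There is $\mu\in\{1,2\}$ with the following properties.*

*(a) $W$ contains a horizontal $(-1)$-curve $e$ meeting the branch curve transversally in four points. We have $K_W=e$ if $\mu=1$, and $K_W=N_1+2e$ (after renumbering) if $\mu=2$.*

*(b) The divisors $2K+B$, $D$ and $\sum N_j$ are pull-backs of their images in $W$. So (1) and (2) hold on $W$, and the double cover of $W$ has only RDPs.*

*(c) A nonzero 2-form $\omega$ on $S$ has divisor $\mu E+Z$, where $Z$ is vertical and $E$ is a smooth elliptic curve with $K_SE=-E^2=2/\mu$.*

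*(d) For a suitable origin on $E$, the divisor $\Sigma=Z|_E$ is reduced. It equals $E[2]$ if $\mu=1$, and $E[2]\setminus\{0\}$ if $\mu=2$.*

*Proof.* Write $K=\sum\mathcal E_k$, where the $\mathcal E_k$ are the total transforms of the exceptional curves of $\tilde W\to W\to P$. We have $N_j\mathcal E_k\ge0$, unless $N_j$ is the strict transform of the $k$-th exceptional curve, when $N_j\mathcal E_k=-1$. Hence
$$(2K+B)\mathcal E_k=\Big(D+\sum N_j\Big)\mathcal E_k\ge-1.$$
These numbers are even, and their sum is 2 by (1). So one of them is 2 and the others vanish.

Since $g\ge2$, we have $W\ne P$. So $W$ contains a $(-1)$-curve $e$, necessarily horizontal. Its double cover dominates $A$, and is therefore branched in at least four points. Hence $e$ corresponds to the distinguished index $k$, and meets the branch curve transversally in exactly four points. It follows that $2K+B$ is a pull-back from $W$, and that $\tilde W\to W$ blows up only singular points of the branch curve. In particular this map is an isomorphism near $e$.

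The curve $E=h(\pi^{-1}e)$ has geometric genus one, so $0<K_SE=De=2-e\sum N_j$. By (1), $KD=2$. There are two cases.

- If $e\sum N_j=0$, put $\mu=1$. Then $De=2$, so $e$ has multiplicity one in $K$. Since $Ke=-1$, it is a connected component of $K$.
- If $e\sum N_j=1$, put $\mu=2$, and say $eN_1=1$. Since $KN_1=0$, the curve $N_1$ lies in $K$. The equalities $KD=2$, $Ke=-1$ and $KN_1=0$ show that $N_1+2e$ is a connected component of $K$.

In both cases every irreducible component of $K$ other than $e$ has $D$-degree zero. It therefore corresponds to points or $(-2)$-curves of $S$, and is vertical. Relative minimality of $W$ gives (a). The curves contracted by $\tilde W\to W$ have $D$-degree zero, which gives (b).

If $R\subset S$ is the fixed curve of $i$, then $h^*\operatorname{div}\omega=\pi^*K+h^*R$. This proves (c), with $Z\ge R$. Finally $ZE=(1+\mu)K_SE=5-\mu$, and $R$ already meets $E$ in $5-\mu$ of the four fixed points of $i|_E$. This proves (d). ∎

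## 3. The genus

The map $\varphi=f|_E:E\to A$ is étale, and we regard it as an isogeny. Its kernel $G$ satisfies

$$\mu|G|=2g-2.\tag{3}$$

The map $f$ is smooth along $E$. Near $E$, the divisor $Z$ consists of the germs of the fibres at the points of $\Sigma$, each with multiplicity one.

**Proposition 2.** *$G\subset E[2]$. Hence $g\in\{2,3\}$ if $\mu=1$, and $g\in\{2,3,5\}$ if $\mu=2$.*

*Proof.* Suppose that $G':=G\cap E[2]\ne G$. Then $\Sigma$ contains no coset of $G$, so $Z$ contains no full fibre. Thus $\omega$ generates a subbundle $\mathcal O_A\subset f_*\omega_S$. The quotient $U$ has rank $g-1$ and degree $\chi(\mathcal O_S)=1$.

Put $M=\omega_S|_E\cong\mathcal O_E(-E)$, of degree $2/\mu$. After base change by $\varphi$, the curve $E$ splits into disjoint sections $\sigma_\gamma(z)=(z+\gamma,z)$, for $\gamma\in G$. Let $M_\gamma$ and $\Sigma_\gamma$ be the pull-backs of $M$ and $\Sigma$ under translation by $\gamma$. Then
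$$\varphi^*\varphi_*M^k=\bigoplus_{\gamma}M_\gamma^k,$$
so $\varphi_*M^k$ is semistable. Note also that

$$\Sigma_\gamma\cap\Sigma_\delta=\emptyset\quad\text{if }\gamma-\delta\notin G'.\tag{4}$$

Trivializing $\omega_A$, we regard local sections of $f_*\omega_S$ as families of 1-forms on the fibres. Let $F$ be a general fibre. If $F$ is hyperelliptic, let $j$ be the induced involution of $S$. It preserves $E$ and acts on it as translation by an element of $G'$.

**Step 1. If $\mu=1$, then $F$ is hyperelliptic and $j$ acts freely on $E$.**

Restriction to $E$ embeds $U$ in $\varphi_*M$, and both have slope $1/(g-1)$. Thus $\varphi^*U$ is a subobject of the semisimple object $\bigoplus M_\gamma$ in the abelian category of semistable bundles of slope 2. It is therefore the sum of its isotypic parts.

As $\deg M=2$, we have $M_\gamma\cong M_\delta$ exactly when $\gamma-\delta\in G'$. The group $G$ permutes the isotypic parts transitively, so each has rank $(g-1)/[G:G']=|G'|/2$.

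Counting $\omega$ as well, we obtain $1+|G'|/2$ independent forms on $F$ vanishing at every $\sigma_\delta$ with $\delta\notin G'$. So the special divisor $\sum_{\gamma\in G'}\sigma_\gamma$ attains equality in Clifford's theorem. Its degree lies strictly between $0$ and $2g-2$, so $F$ is hyperelliptic. The reduced canonical divisor $E|_F$ contains no Weierstrass point, so $j$ acts freely on $E$.

**Step 2. If $\mu=2$, then $F$ is hyperelliptic and $j$ fixes $E$ pointwise.**

The divisor $\theta=E|_F$ is a theta characteristic. We first show that $h^0(\theta)=1$.

The kernel $U'$ of $U\to\varphi_*M$ has rank $r=h^0(\theta)-1$. Taking first derivatives along $E$ embeds $U'$ in $\varphi_*M^2$. Suppose $r>0$. The image of $U$ in $\varphi_*M$ has degree at most $(g-1-r)/(g-1)<1$, so
$$1\le\deg U'\le\frac{2r}{g-1}.$$
By Clifford's theorem, $F$ is hyperelliptic and $\theta$ is a sum of conjugate pairs. Since $\theta$ is reduced, $j$ acts freely on $E$. Then $S\to S/j$ is étale near $E$, so $E^2$ is even. This contradicts $E^2=-1$.

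Thus $r=0$. Comparing ranks and degrees gives $U\cong\varphi_*M$. A local section $x$ of $M_\gamma$ therefore lifts to a family of forms $\xi_x$, unique modulo $\omega$, which has value $x$ on $\sigma_\gamma$ and vanishes on the other sections. For $\delta\neq\gamma$, the derivative of $\xi_x$ along $\sigma_\delta$ defines a homomorphism
$$a_{\gamma\delta}:M_\gamma\to M_\delta^2,$$
that is, a section of a line bundle of degree one.

The form $\omega$ vanishes doubly along $\sigma_\gamma$. Its leading coefficient there is a section $s_\gamma$ of $M_\gamma^3$ with divisor $\Sigma_\gamma$. Take local sections $x$ of $M_\gamma$ and $y$ of $M_\delta$. On a general fibre, the meromorphic 1-form $\xi_x\xi_y/\omega$ has at most simple poles at $\sigma_\gamma$ and $\sigma_\delta$, and no other pole. The residue theorem gives
$$\frac{x\,a_{\delta\gamma}(y)}{s_\gamma}+\frac{y\,a_{\gamma\delta}(x)}{s_\delta}=0.$$
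Hence $a_{\gamma\delta}$ vanishes on $\Sigma_\delta\setminus\Sigma_\gamma$. If $\gamma-\delta\notin G'$, this set has three points by (4), so $a_{\gamma\delta}=0$.

We obtain $1+|G'|$ independent forms on $F$ vanishing doubly at every $\sigma_\delta$ with $\delta\notin G'$. Clifford's theorem, applied to $2\sum_{\gamma\in G'}\sigma_\gamma$, shows that $F$ is hyperelliptic. Since $h^0(\theta)=1$, the divisor $\theta$ contains no conjugate pair. So $j$ fixes $E$ pointwise.

**Step 3. The hyperelliptic case is impossible.**

In both cases $S/j$ is smooth near the image $C$ of $E$. The map $\psi:C\to A$ is an isogeny of degree $g-1$. The normal bundle $\mathcal N$ of $C$ has degree $-\mu$, and the image $T\subset C$ of $\Sigma$ has $\mu+1$ points.

For a local section $\xi$ of $f_*\omega_S$, the function $\xi/\omega$ descends to $S/j$. Near $C$ it has at most simple poles along $C$ and along the fibre germs at $T$. Taking its polar part along $C$ gives an injection
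$$U\to\psi_*(\mathcal N(T)).$$
Both sides have rank $g-1$ and degree one, so this is an isomorphism.

Base change by $\psi$, and use subscripts for translates as before. A local section of $\mathcal N_\gamma(T_\gamma)$ is then the polar part of a function as above whose only horizontal pole is $\sigma_\gamma$. This function is unique up to adding a function on the base. For $\delta\ne\gamma$, its fibrewise differential along $\sigma_\delta$ defines
$$b_{\gamma\delta}:\mathcal N_\gamma(T_\gamma)\to\mathcal N_\delta^{-1}(T_\delta).$$

Regard $b_{\gamma\delta}$ as a rational section of $\mathcal N_\gamma^{-1}\otimes\mathcal N_\delta^{-1}$, a line bundle of degree $2\mu$. Then $\operatorname{div}b_{\gamma\delta}\ge T_\gamma-T_\delta$. In a coordinate $w$ on a general fibre $\mathbb P^1$,
$$b_{\gamma\delta}=-\frac{dw_\gamma\,dw_\delta}{(w_\gamma-w_\delta)^2}.$$
This is nonzero and symmetric in $\gamma,\delta$. So also $\operatorname{div}b_{\gamma\delta}\ge T_\delta-T_\gamma$.

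Since $G\ne G'$, we can choose $\gamma,\delta$ with $T_\gamma\cap T_\delta=\emptyset$. Then $\operatorname{div}b_{\gamma\delta}\ge T_\gamma+T_\delta$, which has degree $2\mu+2>2\mu$. This contradiction proves $G\subset E[2]$. The values of $g$ follow from (3). ∎

## 4. The values of $K_S^2$

**Proposition 3.** *We have $2\le K_S^2\le5$ if $g=2$, $3\le K_S^2\le6$ if $g=3$, and $4\le K_S^2\le7$ if $g=5$.*

*Proof.* The lower bounds follow from the slope inequality $K_S^2\ge4-4/g$ [X].

Let $g=2$. The bundle $f_*\omega_S^2$ has rank 3 and no $H^1$. Its $K_S^2+1$ independent sections are all $i$-invariant. In the holomorphic Lefschetz formula, each of the four fixed points on $A$ contributes at most $3/2$. Thus $K_S^2+1\le6$.

In general, Lemma 1 gives $K_S^2=4+2\mu+Z^2$, and $Z^2\le0$ by Zariski's lemma. Suppose $K_S^2=8$. Then $\mu=2$ and $Z$ is a sum of fibres, since $f$ has no multiple fibre. The three-point set $\Sigma$ is then a union of cosets of $G\subset E[2]$. So $G=0$ and $g=2$, contradicting the previous paragraph.

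It remains to exclude $g=3$, $K_S^2=7$. Here $\mu=2$, $|G|=2$ and $t=17$. We work on $W$, where (2) gives $B'^2=-2$.

Write the four special fibres as $F_k=B_k+2H_k$, with $B_k$ the odd part. Then $B_k$ is the sum of a part $B_k'$ of $B'$ and of $n_k$ curves $N_j$. Since $|G|=2$, the four points of $B\cap e$ lie two by two in two fibres. So we may assume $N_1\subset F_1$ and
$$(eB_1',\,eB_2',\,eB_3',\,eB_4')=(1,2,0,0).$$
From $0\le DB_k'=4eB_k'+B_k'^2$ and Zariski's lemma we get $B_3'=B_4'=0$. Each $B_k'^2$ is even by adjunction, and $B_1'^2<0$ because $B_1'$ omits $N_1$. Hence $B_1'^2=-2$ and $B_2'^2=0$. It follows that $p_a(B_1')=1$ and $n_2=0$.

Put $C=F_1-H_1$. Then $\mathcal O_C$ is the invariant part of the structure sheaf of the corresponding fibre of the double cover of $W$. That cover has only RDPs, so $h^0(\mathcal O_C)=1$ by [BHPV, III.11]. Also $h^1(\mathcal O_C)\ge h^1(\mathcal O_{B_1'})\ge1$. Therefore
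$$0\le C^2+K_WC=\tfrac14B_1^2+3=3-\tfrac12(1+n_1).$$
So $n_1\le5$ and $n_3+n_4\ge12$.

Now $B_3+B_4$ is a 2-divisible sum of disjoint $(-2)$-curves on $P$. By [Ni], such a sum has 0, 8 or 16 terms, and in the last case the associated double cover is a blown-up abelian surface. We are therefore in the last case.

This cover is the base change of $W$ by a double cover $\mathbb P^1\to\mathbb P^1$. The configuration $N_1\cup e$ lifts to two copies, and both lifts of $e$ are sections. The abelian surface thus carries a linear pencil with exactly two base points, each of length two. Its line bundle $\mathcal L$ has $\mathcal L^2=4$ and $h^0(\mathcal L)=2$, so the pencil is complete. But the four translations preserving $\mathcal L$ act freely on the base locus. This is a contradiction. ∎

Together with (R), Propositions 2 and 3 prove the "only if" part of Theorem A.

## 5. Existence

The triples $(2,2,2)$, $(1,2,4)$ and $(0,3,6)$ are realized in [R1, §5]. We construct the other thirteen.

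### 5.1. Tools

**Lemma 4.** *Let $W$ be a smooth surface with $p_g=1$, $q=0$ and a relatively minimal fibration $W\to\mathbb P^1$ of genus $g\ge2$. Let $B$ be the odd part of a sum of four distinct fibres. Suppose that $B$ has only simple singularities and satisfies (1), and that exactly $t\ge11$ of its connected components are $(-2)$-curves. Then there is an admissible pair with $S/i$ birational to $W$, Albanese genus $g$, and $K_S^2=t-10$.*

*Proof.* Let $N_j$ be these $(-2)$-curves, and put $D=2K+B-\sum N_j$. Then $DN_j=0$, and $Db\ge0$ for vertical curves $b\not\subset B$. For any other component $b$ of $B$,
$$Db=Kb+2p_a(b)-2+b(B-b)$$
is even and greater than $-2$. So $D$ is nonnegative on all vertical curves.

Take the normalized base change by the elliptic double cover of $\mathbb P^1$ branched at the four points. It is a double cover of $W$ branched along $B\sim2L$, and has only RDPs. Resolve these minimally and contract the $(-1)$-curves over the $N_j$. The resulting surface $S$ is relatively minimal over an elliptic curve, with fibres of genus $g\ge 2$. So $K_S$ is nef, and hence so is $D$. By (1),
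$$\chi(\mathcal O_S)=4+\tfrac18B(2K+B)=1,\qquad K_S^2=\tfrac12D^2=t-10>0.$$

Since $K+L\equiv\frac12D+\frac12\sum N_j$ numerically, Kawamata–Viehweg vanishing and (1) give $h^0(2K+L)=\chi(2K+L)=0$. Thus all bicanonical sections are invariant. As $K$ is effective, also $h^0(K+L)=0$. Hence $p_g(S)=q(S)=1$, and the fibration is the Albanese fibration. ∎

We need two local facts.

**Fixed points.** Suppose an involution of a smooth fibred surface acts on the base by $s\mapsto-s$ and has only isolated fixed points. On the minimal resolution of the quotient, the odd part of the fibre $s^2=0$ consists exactly of the $(-2)$-curves over the fixed points. Indeed, the quotient map is étale elsewhere, and $s$ has odd multiplicity at each fixed point.

**Sections through RDPs.** Consider a $D_4$ point $z^2=c(x,y)+\cdots$, with $c$ a squarefree cubic form, and let $C_0$ be the central exceptional curve. The orders of $(x,y,z)$ along $C_0$ are $(2,2,3)$. If $x\mid c$, their orders along the corresponding end curve $C_1$ are $(2,1,2)$. This gives the first three rows below, for a function $w$ with linear part $\bar w$. The last row is the $A_3$ point $z^2=w^2-x^4+\cdots$.

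| Case | Exceptional part of $\operatorname{div}w$ | $\nu$ |
|---|---|---|
| $\bar w(x,y,0)$ is coprime to $c$ | $2C_0+C_1+C_2+C_3$ | 3 |
| $\bar w(x,y,0)$ is a linear factor of $c$ | $2C_0+2C_1+C_2+C_3$ | 2 |
| $\bar w=z$ | $3C_0+2C_1+2C_2+2C_3$ | 1 |
| $A_3$ | $C_1+2C_2+C_3$ | 2 |

In every row the exceptional part is $2H$ plus $\nu$ disjoint $(-2)$-curves, with $H^2=-2$. Intersecting $\operatorname{div}w$ with the $C_k$ shows that the strict transform of $\{w=0\}$ misses these $\nu$ curves, and has multiplicity at most two on the exceptional locus.

**Lemma 5.** *Let $\Gamma=(\mathbb Z/2)^2$ act faithfully and symplectically on a smooth K3 surface $Y$, preserving a pencil. Suppose the base scheme is supported on one free orbit and has length $\mu\in\{1,2\}$ at each point. Suppose some member $\Phi=\Phi^{\rm odd}+2H$ has trivial stabilizer, that $\Phi^{\rm odd}$ has only simple singularities, and that*
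$$H^2=-2,\qquad H\Phi=\mu-1.$$
*Let $\nu$ be the number of connected components of $\Phi^{\rm odd}$ that are $(-2)$-curves orthogonal to $\Phi$. Then there is an admissible pair with*
$$\kappa=0,\qquad g=2\mu+1,\qquad K_S^2=\mu+\nu+1.$$

*Proof.* A general member is smooth with self-intersection $4\mu$, so it is connected of genus $2\mu+1$. Resolve the base points, divide by $\Gamma$, and resolve the quotient minimally. This gives a relatively minimal fibration $W\to\mathbb P^1/\Gamma$, where $W$ is a K3 surface blown up $\mu$ times.

Choose the three fibres over the branch points of $\mathbb P^1\to\mathbb P^1/\Gamma$, and the fibre $F$ coming from $\Phi$. A symplectic involution has eight fixed points. So the odd parts of the first three fibres consist of twelve disjoint $(-2)$-curves in total.

If $\mu=1$, then $H$ misses the base points. If $\mu=2$, then $H$ passes through exactly one base point, transversally to the general member, and $\Phi^{\rm odd}$ misses that point. The first exceptional curve over it becomes an additional isolated $(-2)$-curve of $F^{\rm odd}$. At the other base points $\Phi$ is smooth, because the unique member singular there is a different translate of $\Phi$.

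In both cases $F=F^{\rm odd}+2\hat H$, with $\hat H^2=-1-\mu$ and $K\hat H=\mu-1$. Hence
$$K^2=-\mu,\qquad KB=2\mu+2,\qquad B^2=-28-4\mu.$$
So (1) holds, and Lemma 4 applies with $t=12+(\mu-1)+\nu$. ∎

### 5.2. The case $\kappa=0$, $g=2$, $K_S^2=2,3,4,5$

Let $Q$ be one of the plane quintics below. It has exactly three singular points $p_1,p_2,p_3$. Take $p_0\notin Q$ as indicated, and a general line $\ell$ through $p_0$.

The double plane branched along $Q+\ell$ resolves to a K3 surface. The lines through $p_0$ induce on it a genus 2 pencil with one base point of length two. Resolving this point gives $W$, with $K^2=-2$.

Choose the fibres over $\ell$ and over the three lines $\overline{p_0p_k}$. The odd part of the first consists of six disjoint $(-2)$-curves: five over $\ell\cap Q$, and one over $p_0$. Each of the others is described by a row of the table, with some value $\nu_k$. Its odd part $B_k=F-2H_k$ has $KB_k=2$ and $B_k^2=-8$. Thus (1) holds, and Lemma 4 gives
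$$K_S^2=\nu_1+\nu_2+\nu_3-4.$$

- Let $Q$ be a triangle together with a smooth circumscribed conic. Take $p_0$ general, or general on the tangent to the conic at $p_1$, or at the intersection of the tangents at $p_1$ and $p_2$. This gives $K_S^2=5,4,3$ respectively.
- Let $Q=\{z(x^2y^2-z^2(x-y)^2)=0\}$ and $p_0=(1:1:1)$. The points $(1:0:0)$ and $(0:1:0)$ are ordinary triple points, each with one tangent through $p_0$. The point $(0:0:1)$ is a tacnode whose tangent passes through $p_0$. So all $\nu_k=2$, and $K_S^2=2$.

### 5.3. The case $\kappa=1$, $g=2$, $K_S^2=2,3$

For $d\in\{1,2\}$, put
$$\psi(u)=1-\frac{(u-1)(u-d)}{p(u)},$$
where $p$ is a general quadratic polynomial with $p(-1)=1+d$. Then $\psi(\pm1)=\pm1$, and $\psi'(1)=0$ exactly when $d=1$. By generality, $\psi'(-1)\notin\{0,\psi'(1)\}$, $\psi(-2)\ne-1$, and $\psi(0),\psi(\infty)\notin\{0,\infty\}$.

Let $k(u,s)=0$ be the equation of the graph $s=\psi(u)$. For general $c$, let $Y$ be the minimal resolution of the double cover of $\mathbb P^1\times\mathbb P^1$ given by
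$$y^2=(s^2-c)(u^2-1)\,k(u,s)\,k(-u,-s).$$
The branch curve has bidegree $(6,4)$ and only simple singularities. So $q(Y)=0$, $K_Y$ is the pull-back of $\mathcal O(1,0)$, and the 2-forms are spanned by $du\,ds/y$ and $u\,du\,ds/y$.

The involution $(u,s,y)\mapsto(-u,-s,y)$ has four fixed points, two over $(0,0)$ and two over $(0,\infty)$. Its resolved quotient $W$ has $p_g=1$ and $q=0$. Its canonical class is nef and numerically nonzero, with square zero. So $\operatorname{Kod}(W)=1$.

The function $s^2$ defines a genus 2 fibration on $W$. Choose the fibres $s^2=0,\infty,c,1$. The first three contribute $2+2+6$ disjoint $(-2)$-curves to $B$. The last passes through the $D_4$ point over $(1,1)$, with $\nu=d+1$. Thus $KB=2$ and $B^2=-28$, and Lemma 4 gives $K_S^2=d+1$.

### 5.4. The case $\kappa=0$, $g=3$, $K_S^2=3,4,5$

Let $\Gamma$ act on $\mathbb P^3$ through the quaternion matrices
$$x\mapsto(-x_1,x_0,-x_3,x_2),\qquad x\mapsto(-x_2,x_3,x_0,-x_1).$$
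For $l=l_1x_1+l_2x_2+l_3x_3$ with $l_1l_2l_3\ne0$, put
$$\Psi=\sum_{\gamma\in\Gamma}\gamma^*(x_0l)^2-\sum_{a=1}^3l_a^2(x_0^2x_a^2+x_b^2x_c^2),\qquad\{a,b,c\}=\{1,2,3\}.$$
Consider the quartic $Y_\lambda=\{\lambda x_0x_1x_2x_3+\Psi=0\}$, for $\lambda$ large and general. The matrices have determinant one and preserve its equation, so the action is symplectic.

With $X_a=l_ax_bx_c$, we have
$$\Psi|_{x_0=0}=\sum X_a^2-2\sum_{a<b}X_aX_b.$$
This curve is the Cremona transform of a smooth conic. It is smooth away from the coordinate vertices, and meets the coordinate lines only at the vertices. By symmetry and Bertini's theorem, $Y_\lambda$ is smooth away from the four vertices.

At $o=(1:0:0:0)$, the quadratic term of the equation is $l^2$. On $l=0$, the cubic term is squarefree for large $\lambda$, with roots tending to those of $x_1x_2x_3$. So the vertices are $D_4$ points, and $Y_\lambda$ resolves to a K3 surface.

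Let $w=\sum_{a=1}^3w_ax_a$, with $\sum w_a^2=0$ and $w_1w_2w_3\ne0$. The four translates of the plane $w=0$ are distinct and span a pencil. Its axis meets no edge of the coordinate tetrahedron. For large $\lambda$, the axis therefore meets $Y_\lambda$ transversally in one free orbit.

The section $w=0$ of $Y_\lambda$ contains only the vertex $o$. It is close to a union of four distinct nonconcurrent lines, so it is reduced with simple singularities. By the table, Lemma 5 applies with $\mu=1$ and gives $K_S^2=\nu+2$. All three values of $\nu$ occur.

- For $\nu=3$, take $l$ and $w$ general.
- For $\nu=1$, take $l=w$.
- For $\nu=2$, take $l$ general, and let $w$ vanish on the root of the cubic that tends to $(0,l_3,-l_2)$. Then $w$ tends to $(\sqrt{-l_2^2-l_3^2},\,l_2,\,l_3)$. This limit has nonzero coordinates and is not proportional to $l$, so the preceding open conditions still hold for large $\lambda$.

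### 5.5. The case $\kappa=0$, $g=5$, $K_S^2=6,7$

This construction was suggested by the branch curves in [R2, §4], which are due to Y. Chen.

Let $\Gamma$ act on $\mathbb P^1$ by $u\mapsto\pm u^{\pm1}$, and diagonally on $\mathbb P^1\times\mathbb P^1$. Choose $u_0,s_0$ general. Let $m$ be the Möbius transformation with $m(\gamma u_0)=\gamma s_0$ for the three elements $\gamma\ne1$. For fixed $s_0$, the point $m(u_0)$ varies with $u_0$, because the cross-ratio of $\Gamma u_0$ does. So $m(u_0)$ has a free orbit, different from $\Gamma s_0$.

The curve $\{u=u_0\}+\operatorname{graph}(m)$ has bidegree $(2,1)$. Any two of its four translates meet transversally, exactly in the orbit of $(u_0,s_0)$. So they span the pencil of $(2,1)$-curves through this orbit.

Choose a free orbit $\Gamma s_1\ne\Gamma s_0$. Let $Y$ be the Kummer surface resolving
$$y^2=d_0(u)\,d_1(s),$$
where $d_0,d_1$ are the invariant binary quartics vanishing on $\Gamma u_0$ and $\Gamma s_1$. Lift $\Gamma$ to $Y$ using matrices of determinant one and fixing $y$. This action is symplectic.

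The base points are smooth points of the branch curve, so the pulled-back pencil has $\mu=2$. The line $u=u_0$ pulls back to $2H_0+N_1+\dots+N_4$, with $N_k$ exceptional. The strict transform of the graph is reduced, with at most double points. Apply Lemma 5 in the following two cases.

- If $s_1$ is general, then $H=H_0$ and $\nu=4$. This gives $K_S^2=7$.
- If $s_1=m(u_0)$, the pull-back of the graph contains one of the $N_k$, say $N_1$, with multiplicity one. Then $H=H_0+N_1$ and $\nu=3$. This gives $K_S^2=6$.

### 5.6. The case $\kappa=0$, $g=5$, $K_S^2=4,5$

Let $\mathcal R=\mathbb C[\rho]/(p)\cong\mathbb C^3$, where $p$ is a squarefree cubic specified below. For $z\in\mathcal R$, write $z=z_0+z_1\rho+z_2\rho^2$. Let $\Gamma$ be the group of elements of $\mathcal R$ with square one and norm one. It acts by multiplication on $\mathbb P(\mathcal R)$ and preserves the conic
$$\mathcal C=\{u:(u^2)_1=0\}.$$
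In our examples $\mathcal C$ is smooth, and the points $1,\rho\in\mathcal C$ are units, so they have free orbits.

A bilinear form $m$ on $\mathcal R$ defines
$$Y=\{(u,x)\in\mathcal C\times\mathbb P(\mathcal R):m(ux,x^2)=0\}.$$
This is a surface of bidegree $(2,3)$ in $\mathbb P^1\times\mathbb P^2$. The diagonal action of $\Gamma$ preserves both defining equations and has determinant one. So it fixes a generator of $\omega_Y\cong\mathcal O_Y$.

**Lemma 6.** *Suppose some fibre of $Y\to\mathcal C$ is a singular curve along which $Y$ has only RDPs. Then $Y$ has only RDPs, and so resolves to a K3 surface.*

*Proof.* The general fibre is smooth, by generic smoothness. No fibre is a plane: otherwise symmetry would give two such fibres, and the remaining component would be $\mathcal C$ times a fixed cubic, contrary to the hypothesis. So $Y$ is integral.

On the minimal resolution of its normalization, the generator of $\omega_Y$ has divisor $-\Delta$, with $\Delta$ effective, vertical and $\Gamma$-invariant. It suffices to show that $\Delta=0$.

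Otherwise the surface has Kodaira dimension $-\infty$. The given fibre shows that its relatively minimal model has positive Euler number, so this model is a rational elliptic surface. By the canonical bundle formula, an effective anticanonical divisor on it is supported in a single fibre. But $\Gamma$ fixes no point of $\mathcal C$, a contradiction. ∎

For $v\in\mathcal C$, let
$$\Lambda_v=\{(u,x):x\text{ lies on the chord }\overline{uv}\}.$$
These divisors form an invariant pencil of bidegree $(1,1)$, with base curve $x=u$. Its base scheme on $Y$ is $m(u^2,u^2)=0$. The member $\Lambda_1$ has trivial stabilizer, and is the blow-up of $\mathbb P(\mathcal R)$ at $1$.

We choose $m$ so that the following conditions hold.

1. $Y$ has only RDPs, and the base scheme is twice a free orbit of smooth points of $Y$.
2. $Y\cap\Lambda_1=2H+C$, where $H$ is a smooth rational curve with $H\Lambda_1=1$, and $C\neq H$ is smooth and irreducible.
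3. $Y$ has exactly $\nu$ singular points on $H$. They are ordinary nodes and do not lie on $C$.

On the resolution, the odd part of this member is then $C$ plus $\nu$ isolated exceptional curves. Lemma 5 with $\mu=2$ gives $g=5$ and $K_S^2=\nu+3$.

Write $x=a+b\rho+c\rho^2$. In both parametrizations of $\mathcal C$ below, $\tau=\infty$ is the point $1$, and $\Lambda_1$ is given by $c=\tau b$.

**The example with $K_S^2=5$.** Take $\rho^3=2\rho-1$ and
$$m(y,z)=y_0(-z_0+z_1+2z_2)+y_1(z_1+2z_2)-y_2(2z_0+z_1).$$
Parametrize $\mathcal C$ by $u=(\tau^2/2-2\tau)+\rho+\tau\rho^2$. With $Q=5a^2+6ab+2b^2$, the equation of $Y$ is
$$(c-\tau b)Q+c^2(7a+3b+3c)-\tau c(8a^2+18ab+8b^2+9ac+7bc+3c^2)+\tfrac12\tau^2m(x,x^2)=0.$$
On $\Lambda_1$ it becomes $\frac12\tau^2\Theta=0$, where
$$\Theta=-a^3-14a^2b-18ab^2-8b^3+2a^2c-10abc-4b^2c+3ac^2-3bc^2+c^3.$$

The cubic $\Theta$ is smooth, because it is smooth modulo 3. Indeed, there $\Theta_c=-(a-b)^2$, and $\Theta_a=-a^2$ when $a=b$, while $\Theta(0,0,1)=1$. The cubic also misses $(1:0:0)$. This gives condition 2, with $H=\{\tau=c=0\}$.

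The fibre $\tau=0$ is the line $H$ plus a smooth conic, meeting at the two points $c=Q=0$. The cubic $\Theta$ does not vanish at these points: $Q$ is irreducible over $\mathbb Q$, and does not divide $\Theta(a,b,0)$ by Gauss's lemma. Using the local coordinates $c-\tau b$, $Q$, $\tau$, we see that both points are ordinary nodes of $Y$. So condition 3 holds with $\nu=2$, and Lemma 6 applies.

On $\mathcal C$ we have $m(u^2,u^2)=-\big((u^2)_0\big)^2$, whose divisor is twice the orbit of $\rho$. The surface is smooth at $(\rho,\rho)$, since $Q(0,1)\ne0$. This gives condition 1.

**The example with $K_S^2=4$.** Take $\rho^3=1$, $u=-\tau^2/2+\rho+\tau\rho^2$, and
$$m(y,z)=2y_0z_1+y_2z_2+\varepsilon(y_1z_2-y_2z_1).$$
For $\varepsilon=0$, the equation of $Y$ is
$$6abc+b^3+2c^3+\tau(2a^2c+5ab^2+2bc^2)-\tfrac12\tau^2(4a^2b+4ac^2+b^2c)=0.$$
The fibre $\tau=0$ is singular only at $(1:0:0)$. The quadratic term of $Y$ there is $2c(3b+\tau)$. On its kernel $c=0$, $\tau=-3b$, the cubic term is $-32b^3$. So this is an $A_2$ point. By Lemma 6, $Y$ has only RDPs for $\varepsilon=0$, and hence for general $\varepsilon$. From now on $\varepsilon$ is general.

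On $\Lambda_1$ the equation is $b^2\big(\alpha(\tau)a+\beta(\tau)b\big)=0$, where
$$\alpha=11\tau-2\tau^4-\varepsilon(1-\tau^3),\qquad\beta|_{\varepsilon=0}=1+\tfrac72\tau^3.$$
Put $H=\mathcal C\times\{1\}$. The residual curve $C$ has $CH=4$. Since $\alpha$ has degree four and is coprime to $\beta$, the curve $C$ is a section of $\Lambda_1\to\mathcal C$. This gives condition 2.

In the chart $a=1$, the part of the equation of $Y$ that is linear in $b,c$ is $2(\tau+\varepsilon)(c-\tau b)$. At $u=1$ it is $4b$. So the only singular point of $Y$ on $H$ is $\tau=-\varepsilon$. Since
$$\alpha(-\varepsilon)=-12\varepsilon-3\varepsilon^4\ne0,$$
this point is an ordinary node and does not lie on $C$. So condition 3 holds with $\nu=1$.

Finally, $m(u^2,u^2)=\big((u^2)_2\big)^2$ on $\mathcal C$. Its divisor is twice the orbit of $1$, and $Y$ is smooth at $(1,1)$. This gives condition 1.

This completes the proof of Theorem A. ∎

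## 6. Proof of Theorem B

Section 5.6 gives an example with $K_S^2=4$ and $g=5$.

For the upper bound we use the following results from [LL, Theorem 1.2 and §3], valid under the hypotheses of Theorem B. One always has $g\le6$. Moreover $g\le4$ if $q\ge2$, or if the fibration is hyperelliptic, or if $K_S^2=4$ and the Fujita decomposition of $f_*\omega_S$ has a nonzero unitary summand.

Suppose $g=6$. Then $q=1$, the general fibre is not hyperelliptic, and the slope inequality gives $K_S^2=4$. So $V=f_*\omega_S$ is ample, of rank 6 and degree one. It is therefore indecomposable, and hence stable.

By Noether's theorem, $\operatorname{Sym}^2V\to f_*\omega_S^2$ is generically surjective. Its source is semistable of slope $1/3$, and its target has rank 15 and degree 5. So it is surjective, and its kernel $\mathcal Q$ has slope $1/3$.

By Atiyah's classification [At], there is an isogeny $\psi:A'\to A$ with $\psi^*V\cong L^{\oplus6}$ for a line bundle $L$. The deck group acts on $\mathbb P(\psi^*V)=A'\times\mathbb P^5$ through a projective representation, which is irreducible because $V$ is stable. Lifts of two generators to $GL_6$ have a scalar commutator $\zeta$. Irreducibility forces $\zeta$ to have order 6.

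The bundle $\psi^*\mathcal Q\otimes L^{-2}$ is a degree zero subbundle of a trivial bundle, so it is constant. Thus the quadrics through the general canonical fibres cut out one fixed variety $X\subset\mathbb P^5$, invariant under the deck group. By the Enriques–Petri theorem there are three possibilities.

- $X$ is a canonical curve. Then $\mathcal O_X(1)=\omega_X$.
- $X$ is a smooth quartic scroll $r:X\to\mathbb P^1$. Then $\mathcal O_X(2)=\omega_X^{-1}\otimes r^*\omega_{\mathbb P^1}^{-1}$.
- $X$ is the Veronese surface. Then $\mathcal O_X(3)=\omega_X^{-2}$.

In each case the action of the deck group lifts to $\mathcal O_X(k)$ for some $k\in\{1,2,3\}$. Hence $\zeta^k=1$, a contradiction. ∎
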